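\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cant}{{}^\omega 2}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\fml}[1]{\ulcorner #1\urcorner}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qd}[1]{\hspace*{\fill}{\bf Q.E.D.#1}\par\medskip}

\begin{document}

\title{\large\sc The converse of the $(\lambda,\zeta,\Sigma)$ Theorem, and infinite time degrees without a minimal upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small\noindent
Infinite time Turing computations on a real input $x$ are governed by three ordinals $\lambda^x<\zeta^x<\Sigma^x$. We show that a triple of countable ordinals arises in this way if and only if $L_\lambda\prec_{\Sigma_1}L_\zeta\prec_{\Sigma_2}L_\Sigma$. We then take up Welch's question whether every countable set of infinite time Turing degrees has a minimal upper bound. The answer is negative, for ``almost every'' cut in a certain chain of degrees.}
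\end{abstract}

\section{Introduction}

Schindler's classes $P^f$ and $NP^f$ \cite{S} consist of the sets of reals which an infinite time Turing machine can decide, or verify, within $f(x)$ steps on input $x$. Hamkins and Welch \cite{HW} located two thresholds for these classes. Once $f(x)\geq\lambda^x$ for all $x$, the class $P^f$ contains every decidable set. Once $f(x)\geq\Sigma^x$ for all $x$, the class $NP^f$ contains the halting problem. The ordinals concerned go back to Hamkins and Lewis \cite{HL}:

\begin{definition}
Let $x,y\in\cant$.
\begin{description}
\item (A) $y$ is {\em writable} from $x$, written $y\leq_\infty x$, if some computation on input $x$ halts with output $y$.
\item (B) $y$ is {\em eventually writable} from $x$, written $y\leq^\infty x$, if $y$ is on the output tape of some computation on input $x$ from some time onwards.
\item (C) $y$ is {\em accidentally writable} from $x$ if it appears at some time on a tape of such a computation.
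\end{description}
The suprema of the ordinals with codes of these three kinds are $\lambda^x$, $\zeta^x$ and $\Sigma^x$ respectively.
\end{definition}

They are described by a theorem of Welch. We write $\prec_n$ for $\prec_{\Sigma_n}$, and we consider only levels $L_\tau[x]$ with $\tau>\omega$.

\begin{fact}\label{lzs}
(The $(\lambda,\zeta,\Sigma)$ Theorem; \cite{W1,W2}, see also \cite{W3}.)
\begin{description}
\item (i) $\Sigma^x$ is the least $\sigma$ such that $L_\tau[x]\prec_2L_\sigma[x]$ for some $\tau<\sigma$, and $\zeta^x$ is such a $\tau$. The least $\tau$ with $L_\tau[x]\prec_1L_{\zeta^x}[x]$ is $\lambda^x$, and $\lambda^x<\zeta^x$.
\item (ii) $y\leq_\infty x$ if and only if $y\in L_{\lambda^x}[x]$, and $y\leq^\infty x$ if and only if $y\in L_{\zeta^x}[x]$.
\end{description}
\end{fact}

These bounds thus do for the machines what $\omega_1^x$ does for hyperarithmetic theory. Sacks \cite{Sa76} studied two questions about $\omega_1^x$: which values it takes, and when a countable set of the associated degrees has a minimal upper bound. We answer the first question for the infinite time bounds, and we show that minimal upper bounds can fail to exist in the infinite time degrees.

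By Sacks's theorem, the ordinals $\omega_1^x$ are exactly the countable admissible ordinals above $\omega$. Our first theorem is the counterpart of this. It says that Fact \ref{lzs} has a full converse.

\begin{theorem}\label{range}
Let $\omega<\lambda<\zeta<\Sigma$ be countable ordinals. There is a real $x$ with $(\lambda^x,\zeta^x,\Sigma^x)=(\lambda,\zeta,\Sigma)$ if and only if $L_\lambda\prec_1L_\zeta\prec_2L_\Sigma$.
\end{theorem}

The ordinals need not be countable in $L$, and there may be any number of other such triples below or among them. We know of no earlier determination of the range of any one of the three functions. Applying the theorem to the countable $\alpha$ with $L_\alpha\prec L_{\omega_1}$, we obtain:

\begin{corollary}
There is a closed unbounded subset of $\omega_1$ from which every increasing triple has the form $(\lambda^x,\zeta^x,\Sigma^x)$.
\end{corollary}

So the second threshold of \cite{HW} has no countable bound in terms of the first. Also $\Sigma^x$ can be admissible, although it is never admissible relative to $x$.

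The degrees given by $\leq_\infty$ are the {\em infinite time Turing degrees}, and those given by $\leq^\infty$ are the {\em eventual degrees}. Welch \cite{W0} constructed minimal infinite time degrees, and minimal upper bounds for certain countable sets of them. For instance, the finite iterates of the jump of $0$ have continuum many minimal upper bounds. Whether every countable set of infinite time Turing degrees has one is listed as a basic open question in \cite[\S2.2]{W3}. Our second theorem answers it. We identify a real number $\xi$ with the set of rationals below it.

\begin{theorem}\label{mub}
There are reals $U_b$ $(b\in\Q)$, with $U_b\leq_TU_{b'}$ for $b<b'$, such that the following holds for every real number $\xi$ with $\omega_1^\xi>\Sigma^0$. The set $\{U_b\mid b<\xi\}$ has no minimal upper bound in the infinite time Turing degrees, and none in the eventual degrees.
\end{theorem}

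The condition on $\xi$ holds on a cone of Turing degrees. Taking rationals increasing to such a $\xi$ gives an ascending $\omega$-sequence of degrees with no minimal upper bound.

Both proofs require a real which carries much information and yet preserves a given $\Sigma_2$-elementary pair. Section 2 gives a criterion for such preservation. For Theorem \ref{range} we combine it with a version of Sacks's pointed perfect trees, and with a construction that can be retraced from its outcome, as in Friedberg's jump inversion. For Theorem \ref{mub} we build reals which are the unique solutions of a condition in every model that preserves $\Sigma^0$. The prototype is the real of Jensen and Johnsbr{\aa}ten \cite{JJ}. Our construction uses Jensen's method of preserving predense sets \cite{J}, coding in the manner of Jensen and Solovay \cite{JS}, and the colourings by which Galvin \cite{Ga} and Roitman \cite{Ro} obtain two c.c.c.\ forcings whose product is not c.c.c. The use of a cut which the model cannot contain has a precedent in the degrees of constructibility \cite{Lu}.

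\section{Preliminaries}

We identify reals with subsets of $\omega$, or of any other recursively presented set. An ordinal $\alpha>\omega$ is {\em $x$-admissible} if $L_\alpha[x]$ is admissible, and $\alpha^+$ denotes the least admissible ordinal above $\max(\alpha,\omega)$. Let $F_\gamma(x)$ be the $\gamma$'th set in the canonical wellordering of $L[x]$, and let $\mathcal O^x$ be the hyperjump of $x$. We collect the standard results that we need.

\begin{fact}\label{std}\mbox{}
\begin{description}
\item (i) (\cite{Bar}) If $\tau<\sigma$ and $L_\tau[x]\prec_1L_\sigma[x]$, then $\tau$ is $x$-admissible and a limit of $x$-admissibles. If $L_\tau[x]\prec_2L_\sigma[x]$, then $\sigma$ too is a limit of $x$-admissibles.
\item (ii) (\cite{JK}) Let $\alpha>\omega$ be admissible or a limit of admissibles, and let $x$ be any real. Then $L_\alpha[x]=\{F_\gamma(x)\mid\gamma<\alpha\}$. This set is closed under the set functions primitive recursive in $\omega$, and they are uniformly $\Sigma_1$ over it.
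\item (iii) (Barwise completeness, \cite{Bar}) A property of hereditarily countable sets which is $\Pi^1_1$ in the codes is defined by a single $\Sigma_1$ formula over all countable admissible sets containing $\omega$.
\item (iv) (See \cite{Ma}) If $\delta$ is $z$-admissible, $0<\beta<\delta$, and $g:\omega\to\beta$ is generic over $L_{\delta+\omega}[z]$ for the forcing with finite sequences, then $L_\delta[z,g]$ is admissible.
\item (v) (\cite{Sa90}) A nonempty $\Sigma^1_1(z)$ set has a member recursive in $\mathcal O^z$. An uncountable one contains the set $[T]$ of paths through some perfect tree $T\leq_T\mathcal O^z$. The real $\mathcal O^z$ is definable from $z$ over $L_{\omega_1^z}[z]$.
\end{description}
\end{fact}

For $\alpha$ as in (ii) and a real $y\in L_\alpha[x]$, the set $L_\alpha[y]$ is uniformly $\Sigma_1$ in $y$ over $L_\alpha[x]$. So for such ordinals $\tau<\sigma$,
\begin{equation}\label{inner}
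L_\tau[x]\prec_nL_\sigma[x]\ \text{ and }\ y\in L_\tau[x]\quad\text{imply}\quad L_\tau[y]\prec_nL_\sigma[y].
\end{equation}
By (i), each of $\lambda^x,\zeta^x,\Sigma^x$ is a limit of $x$-admissibles. Hence each is closed under $\gamma\mapsto\gamma^+$, and
\begin{equation}\label{acc}
\omega_1^w<\Sigma^x\quad\text{for every real }w\in L_{\Sigma^x}[x].
\end{equation}
Note also that $\zeta^x$ is the only $\tau<\Sigma^x$ with $L_\tau[x]\prec_2L_{\Sigma^x}[x]$, since two such ordinals would form an earlier $\Sigma_2$-elementary pair.

By a {\em code} for a set of reals we mean an infinitary propositional formula, built from the atoms ``$l\in x$'' $(l\in\omega)$ by negation and by disjunction of arbitrary sets. We write $[c]$ for the set of reals satisfying $c$. The relation $x\in[c]$ is primitive recursive.

The usual ramified language translates a first-order statement about $L_\gamma[x]$, with $x$ and ordinals as parameters, into a code. The translation is primitive recursive in $\omega$, $\gamma$ and the ordinal parameters, so the code lies in $L_{\gamma^+}$. The same goes for ``$x$ is a wellordering of type $\gamma$''. Codes may also be substituted for atoms. We write $\fml{\cdots}$ for the code of a statement obtained in these ways. For example, Fact \ref{lzs} provides a code $\fml{\Sigma^x>\gamma}$.

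For the rest of this section fix countable ordinals $\zeta<\Sigma$ with $L_\zeta\prec_2L_\Sigma$.

\begin{definition}\label{large}
A {\em notion of largeness} is a set of codes in $L_\Sigma$, called the {\em large} codes, which is $\Sigma_1$ over $L_\Sigma$ without parameters and satisfies:
\begin{description}
\item (L1) If $c$ is large, then $[c]\neq\emptyset$, and every $d\in L_\Sigma$ with $[c]\subseteq[d]$ is large.
\item (L2) If $c$ is large and $D\in L_\Sigma$ is a set of codes with $[c]\subseteq\bigcup_{d\in D}[d]$, then $c\wedge d$ is large for some $d\in D$.
\end{description}
The other codes in $L_\Sigma$ are {\em small}. A real $x$ is {\em $(\alpha,n)$-generic} if for every set $W\subseteq L_\alpha$ of codes which is $\Sigma_n$ over $L_\alpha$ with parameters, either $x\in[d]$ for some $d\in W$, or $x\in[c]$ for some large $c\in L_\alpha$ such that $c\wedge d$ is small for all $d\in W$.
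\end{definition}

Fix such a notion. Below, $n$ is $1$ or $2$, and $\alpha\leq\Sigma$ satisfies $L_\alpha\prec_nL_\Sigma$. Thus largeness has the same $\Sigma_1$ definition over $L_\alpha$ as over $L_\Sigma$.

\begin{lemma}\label{henkin}
Let $c_j\in L_\alpha$ $(j\in\omega)$ be large, with $[c_0]\supseteq[c_1]\supseteq\cdots$. Suppose that for each $W$ as in Definition \ref{large} there is $j$ such that either $[c_j]\subseteq[d]$ for some $d\in W$, or $c_j\wedge d$ is small for all $d\in W$. Then $\bigcap_j[c_j]$ consists of a single real, and this real is $(\alpha,n)$-generic.
\end{lemma}

\pf If $W\in L_\alpha$ and $\bigcup_{d\in W}[d]=\cant$, then (L2) excludes the second alternative. Taking $W$ to consist of an atom and its negation, we see that each digit is constant on some $[c_j]$. Let $x$ be the real with these digits.

We claim that for each code $d\in L_\alpha$ there is $j$ such that all members of $[c_j]$ give $d$ the same truth value as $x$ does. This is proved by induction on $d$, and only the case $d=\bigvee D$ needs comment. Use $W=D\cup\{\neg d\}$. If $[c_j]\subseteq[d']$ with $d'\in D$, then $x\in[d']$ by induction. If $[c_j]\cap[d]=\emptyset$, then by induction $x$ satisfies no member of $D$. This proves the claim.

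Applying the claim to the codes $c_j$ themselves gives $x\in\bigcap_j[c_j]$. Genericity is now immediate. \qd{}

By listing the relevant sets $W$ in order type $\omega$, we see that every large code is satisfied by a $(\Sigma,1)$-generic real. Such a real can be found in any admissible set in which $L_\Sigma$ is a countable element.

\begin{lemma}\label{reflect}
Let $x$ be $(\Sigma,1)$-generic.
\begin{description}
\item (i) $x$ satisfies no small code.
\item (ii) If $L_\alpha\prec_nL_\Sigma$ and $x$ is also $(\alpha,n)$-generic, then $L_\alpha[x]\prec_nL_\Sigma[x]$.
\end{description}
\end{lemma}

\pf (i) If $d$ is small and $c$ is large, then $c\wedge\neg d$ is large by (L1) and (L2). Now apply genericity to $\{\neg d\}$.

(ii) By the Tarski--Vaught test it is enough to show that a $\Sigma_n$ statement true in $L_\Sigma[x]$, with parameter $F_\beta(x)$ for some $\beta<\alpha$, has a witness in $L_\alpha[x]$.

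Let $n=1$, and let the code $E(\delta)$ say that $F_\delta(x)$ is a witness. Suppose that $x$ satisfies no $E(\delta)$ with $\delta<\alpha$. Then $x$ satisfies some $c\in L_\alpha$ such that $c\wedge E(\delta)$ is small for all $\delta<\alpha$. This is a $\Pi_1$ statement about $c$ and $\beta$, so it holds for all $\delta<\Sigma$. By (i) there is no witness in $L_\Sigma[x]$.

Let $n=2$, and let the statement be $\exists a\,\forall b\,\psi(a,b,F_\beta(x))$ with $\psi$ bounded. Put
\begin{align*}
E(\gamma,\delta)&=\fml{\neg\psi(F_\gamma(x),F_\delta(x),F_\beta(x))},\\
W&=\{d\in L_\alpha\mid\exists\gamma<\alpha\ \forall\delta<\alpha\ \ d\wedge E(\gamma,\delta)\text{ is small}\}.
\end{align*}
The set $W$ is $\Sigma_2$ over $L_\alpha$. Suppose first that $x$ satisfies some $d\in W$, and let $\gamma<\alpha$ be as in the definition of $W$. Then $d\wedge E(\gamma,\delta)$ is small for all $\delta<\Sigma$, so $F_\gamma(x)$ is a witness by (i).

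Otherwise $x$ satisfies some $c\in L_\alpha$ for which the $\Sigma_2$ statement
\begin{equation}\label{sig2}
\exists d\ \exists\gamma\ \big(c\wedge d\text{ is large, and }d\wedge E(\gamma,\delta)\text{ is small for all }\delta\big)
\end{equation}
fails in $L_\alpha$, and hence in $L_\Sigma$. Let $F_\gamma(x)$ be a witness with $\gamma<\Sigma$. Applying $(\Sigma,1)$-genericity to $\{E(\gamma,\delta)\mid\delta<\Sigma\}$, we find $d$ with $x\in[d]$ such that every $d\wedge E(\gamma,\delta)$ is small. By (i), $c\wedge d$ is large. So (\ref{sig2}) holds in $L_\Sigma$, a contradiction. \qd{}

\section{Realizing the triples}

The condition in Theorem \ref{range} is necessary by Fact \ref{lzs} and (\ref{inner}). For the converse, fix a countable triple with $L_\lambda\prec_1L_\zeta\prec_2L_\Sigma$. We need a notion of largeness under which one can always arrange that a further ordinal below $\Sigma$ is accidentally writable.

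Call a real $z$ {\em tame} if $\Sigma$ is a limit of $z$-admissibles. Recursive reals are tame. If $z$ is tame, then so is every real in $L_\Sigma[z]$, and in particular every real recursive in $\mathcal O^z$. By Fact \ref{std}(iv), if $z$ is tame and $\beta<\Sigma$, then $z\oplus w$ is tame for some wellordering $w$ of type $\beta$ of a subset of $\omega$.

Given a sequence of codes $k=\langle k_s\mid s\in{}^{<\omega}2\rangle$, put $k(x)=\{s\mid x\in[k_s]\}$.

\begin{definition}\label{key}
Let $c,k\in L_\Sigma$. We call $k$ a {\em key} for $c$ if there are $\gamma<\Sigma$ with $k\in L_\gamma$, and a tame perfect tree $T\subseteq{}^{<\omega}2$, such that
\begin{equation}\label{pointed}
x\in[c],\qquad k(x)=T,\qquad\gamma<\Sigma^x\qquad\text{for every }x\in[T].
\end{equation}
In this section a code is {\em large} if it has a key.
\end{definition}

The tree need not be constructible. The key is constructible, and this will let us make canonical choices. A tautology is large, as the full binary tree shows.

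For a perfect tree $T$ let $\pi_T:\cant\to[T]$ be the canonical homeomorphism. Write $m_k(x)=\beta$ if $k(x)$ is a perfect tree and $x=\pi_{k(x)}(w\oplus y)$ for some $y$ and some wellordering $w$ of type $\beta$. We think of $\beta$ as a message which can be read from $x$ with the key $k$.

\begin{lemma}\label{message}\mbox{}
\begin{description}
\item (i) The relation ``$k$ is a key for $c$'' is $\Sigma_1$ over $L_\Sigma$ without parameters.
\item (ii) If $k$ is a key for $c$ and $\beta<\Sigma$, then $c\wedge\fml{m_k(x)=\beta}\wedge\fml{\Sigma^x>\beta}$ is large.
\item (iii) Definition \ref{key} gives a notion of largeness.
\end{description}
\end{lemma}

\pf (i) The assertion that $T$ is perfect and satisfies (\ref{pointed}) is $\Pi^1_1$ in any real coding $(T,c,k,\gamma)$. Let $\varphi$ be the corresponding $\Sigma_1$ formula from Fact \ref{std}(iii). We claim that $k$ is a key for $c$ if and only if there are $\gamma<\delta<\Sigma$, with $k\in L_\gamma$ and $c\in L_\delta$, such that
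\begin{equation}\label{local}
\exists T\ \big(L_\delta[T]\text{ is admissible and satisfies }\varphi(T,c,k,\gamma)\big).
\end{equation}
This is necessary, by the definition of tameness. Conversely, (\ref{local}) is $\Sigma^1_1$ in any real coding $(\delta,c,k,\gamma)$, and there is a tame such real. So if (\ref{local}) holds, Fact \ref{std}(v) gives a tame witness $T$. This proves the claim. By Fact \ref{std}(iii) again, (\ref{local}) is uniformly $\Pi_1$ over $L_{\delta^+}$, and (i) follows.

(ii) Take $T$ and $\gamma$ as in Definition \ref{key}, and a wellordering $w$ of type $\beta$ such that $z=T\oplus w$ is tame. Let $T_1\leq_Tz$ be the perfect tree with
$$[T_1]=\{\pi_T(w\oplus y)\mid y\in\cant\}.$$
For $x\in[T_1]$, both $z$ and $T_1$ are obtained from $x$ and $k(x)$ by fixed arithmetical definitions. So there is $k_1\in L_{\gamma^+}$ with $k_1(x)=T_1$ for all these $x$, and we have $\gamma^+<\Sigma^x$. Moreover $z\in L_{\Sigma^x}[x]$, so by (\ref{acc})
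\begin{equation}\label{eta}
\beta<\omega_1^z<\Sigma^x\qquad\text{for every }x\in[T_1].
\end{equation}
Thus $k_1$ is a key for the code in (ii).

(iii) Only (L2) remains to be checked. Given $c$ and $D$, choose $\beta<\Sigma$ with $D\in L_\beta$, and form $z$ and $T_1$ as above. Since $D$ is countable, $[T_1]\cap[d]$ is uncountable for some $d\in D$. This set is $\Delta^1_1(z)$, so it contains $[T_2]$ for some perfect $T_2\leq_T\mathcal O^z$.

The tree $T_2$ is tame, and it is definable from $z$ over $L_{\omega_1^z}[z]$. Translate this definition into codes, and substitute the codes which recover $z$ from $x\in[T_1]$. We obtain $k_2\in L_\eta$, where $\eta=\max(\gamma,\omega_1^z)^+<\Sigma$, such that $k_2(x)=T_2$ on $[T_2]$. By (\ref{eta}), $\eta<\Sigma^x$ there. So $k_2$ is a key for $c\wedge d$. \qd{}

The next lemma is the main step. It shows that genericity at $\lambda$, or at $\zeta$, can be secured by a single large code.

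\begin{lemma}\label{master}
Let $(\alpha,n)$ be $(\lambda,1)$ or $(\zeta,2)$. Let $c\in L_\alpha$ be large, and suppose that $c\in L_{\zeta^x}$ for all $x\in[c]$. There is a large $c^*\in L_{\alpha^+}$ such that for every $x\in[c^*]$:
\begin{description}
\item (a) $x\in[c]$, and $x$ is $(\alpha,n)$-generic;
\item (b) there is no $\tau<\alpha$ with $c\in L_\tau[x]\prec_nL_\alpha[x]$;
\item (c) $\Sigma^x>\alpha$.
\end{description}
\end{lemma}

\pf The conjunction of (a)--(c) is first-order over $L_{\alpha+\omega}[x]$ in ordinal parameters. Let $c^*\in L_{\alpha^+}$ be its code. We must find a key for $c^*$.

List the sets of codes which are $\Sigma_n$ over $L_\alpha$ with parameters as $\langle W_\beta\mid\beta<\alpha\rangle$, so that the relation $d\in W_\beta$ is $\Sigma_n$ without parameters. By uniformization over $L_\alpha$ there are partial functions $K$ and $S$, respectively $\Sigma_1$ and $\Sigma_n$ without parameters, as follows. For large $a\in L_\alpha$, $K(a)$ is a key for $a$. If $a\wedge d$ is large for some $d\in W_\beta$, then $S(a,\beta)$ is such a $d$; otherwise $S(a,\beta)$ is undefined. (Choose the $<_L$-least pair consisting of a value and a witness. For $n=2$ this is a $\Sigma_2$ choice because $\alpha$ is admissible.)

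Let $e:\omega\to\alpha$ be generic over $L_\Sigma$ for the forcing with finite sequences; in particular $e$ is onto. We define large codes $c_t\in L_\alpha$ for $t\in{}^{<\omega}2$, starting with $c_\emptyset=c$. Given $c_t$ with $|t|=j$, and $i<2$, put $\beta=2\cdot e(j)+i$ and
$$a=c_t\wedge\fml{m_{K(c_t)}(x)=\beta}\wedge\fml{\Sigma^x>\beta}.$$
This is large by Lemma \ref{message}(ii). Let $c_{t^\frown i}$ be $a\wedge S(a,e(j))$ if the latter is defined, and $a$ otherwise.

By Lemma \ref{henkin}, for each $y\in\cant$ the set $\bigcap_j[c_{y\restriction j}]$ has a single member $x_y$. It satisfies (a), and $\Sigma^{x_y}\geq\alpha$.

\medskip
(1) {\em For $x=x_y$, the sequences $e$ and $y$ are definable over $L_\alpha[x]$ from $x$ and $c$, by formulae which do not depend on $y$.}

Given $c_{y\restriction j}$, apply $K$ to obtain a key $k$. There is a unique $\beta<\alpha$ such that $x$ satisfies $\fml{m_k(x)=\beta}$, and it determines $e(j)$ and $y(j)$. From these we form $a$, and then $c_{y\restriction(j+1)}$. All the functions used are definable over $L_\alpha[x]$, so the recursion is too.

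\medskip
(2) {\em Each $x=x_y$ satisfies (b) and (c).}

Suppose $c\in L_\tau[x]\prec_nL_\alpha[x]$, and follow the recursion in (1). Each of $k$, $\beta$ and $a$ is the unique solution in $L_\alpha[x]$ of a $\Sigma_1$ formula in $x$ and $c_{y\restriction j}$. If $S(a,e(j))$ is defined, it is the unique solution of a $\Sigma_n$ formula in $a$ and $e(j)$. If it is not, the next code is $a$ itself. So by induction all these objects belong to $L_\tau[x]$. As $e$ is onto, $\tau=\alpha$. This proves (b).

If $\Sigma^x=\alpha$, then $\tau=\zeta^x$ would contradict (b), by the hypothesis on $c$. So (c) holds.

\medskip
The map $y\mapsto x_y$ is one-to-one by (1). It is continuous, because the $l$'th digit of $x_y$ is chosen at any step $j$ at which $W_{e(j)}$ consists of the $l$'th atom and its negation. So its range is $[T]$ for a perfect tree $T$, and $[T]\subseteq[c^*]$.

This description of the digits shows that $T$ is definable from $c$ over $(L_\alpha,\in,e)$. Hence $T$ is tame, by Fact \ref{std}(iv). By (1), a single formula defines $T$ from $x$ and $c$ over $L_\alpha[x]$ for every $x\in[T]$. This gives $k^*\in L_{\alpha^+}$ with $k^*(x)=T$ on $[T]$. Finally $\alpha^+<\Sigma$, and $\alpha^+<\Sigma^x$ on $[T]$ by (c). So $k^*$ is a key for $c^*$. \qd{}

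\noindent{\bf Proof of Theorem \ref{range}.} Apply Lemma \ref{master} to $(\lambda,1)$ and a finite tautology, obtaining a large $c_1\in L_{\lambda^+}\subseteq L_\zeta$.

Let $x\in[c_1]$. Then $\lambda<\Sigma^x$ by (c). If $\lambda^x<\lambda$, then $L_{\lambda^x}[x]\prec_1L_{\Sigma^x}[x]$ would give $L_{\lambda^x}[x]\prec_1L_\lambda[x]$, contrary to (b). Hence $\lambda\leq\lambda^x<\zeta^x$, and so $c_1\in L_{\zeta^x}$.

We may therefore apply the lemma again, to $(\zeta,2)$ and $c_1$, obtaining a large $c_2$. Let $x\in[c_2]$ be $(\Sigma,1)$-generic. It is also $(\lambda,1)$-generic and $(\zeta,2)$-generic, so Lemma \ref{reflect}(ii) yields
$$L_\lambda[x]\prec_1L_\zeta[x]\prec_2L_\Sigma[x].$$
For $\beta<\Sigma$ the code $\neg\fml{\Sigma^x>\beta}$ is small, by Lemma \ref{message}(ii). So $\Sigma^x\geq\Sigma$ by Lemma \ref{reflect}(i). Fact \ref{lzs} now gives in turn $\Sigma^x=\Sigma$, $\zeta^x=\zeta$ and $\lambda^x\leq\lambda$. Since $x\in[c_1]$, we have $\lambda^x=\lambda$. \qd{(Theorem \ref{range})}

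\section{Chains without a minimal upper bound}

From now on $\zeta=\zeta^0$ and $\Sigma=\Sigma^0$. Call a real $G$ {\em low} if $L_\zeta[G]\prec_2L_\Sigma[G]$. By Fact \ref{lzs} and (\ref{inner}) we always have $\Sigma^G\geq\Sigma$, with equality exactly when $G$ is low. In that case $\zeta^G=\zeta$, and every real in $L_\zeta[G]$ is low.

Let $\theta$ be the $\Sigma_1$ sentence ``there are $\tau<\sigma$ with $L_\tau\prec_2L_\sigma$''. If $G$ is not low, then $\theta$ holds in $L_{\Sigma^G}[G]$, and hence in $L_{\lambda^G}[G]$. So $\lambda^G>\Sigma$, and therefore:
\begin{equation}\label{high}
\text{if $G$ is not low, then every real in $L_{\Sigma^+}$ is writable from $G$.}
\end{equation}
The definable elements of $L_{\Sigma+\omega}$ collapse to a limit level of $L$ satisfying $\theta$, which must be $L_{\Sigma+\omega}$ itself. Thus $L_\Sigma$ is countable in $L_{\Sigma^+}$.

Put $J=\Q\times\omega$. We define by recursion functions
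$$g_\delta:(\delta\times J)\sqcup(J\times\omega\times\omega)\longrightarrow2\qquad(\delta<\Sigma).$$
Let $M_\delta$ be the least admissible level of $L$ containing $\omega$ and $\langle g_\gamma\mid\gamma<\delta\rangle$. Let $g_\delta$ be the $<_L$-least function which is generic over $M_\delta$ for the forcing with finite partial functions.

The set $L_\zeta$ is admissible and a union of admissible levels, and by Fact \ref{lzs}(ii) it satisfies ``every set is countable''. So this $\Sigma_1$ recursion is total in $L_\zeta$. Totality is a $\Pi_2$ statement, so the recursion is total in $L_\Sigma$ as well.

For $j\in J$, $m\in\omega$ and $\gamma<\delta<\Sigma$ put
$$\chi_j(\gamma,\delta)=g_\delta(\gamma,j),\qquad A(\delta,j,m)=\{l\in\omega\mid g_\delta(j,m,l)=1\}.$$
Thus each $\chi_j$ colours the pairs of ordinals below $\Sigma$ with two colours.

\begin{definition}\label{solution}
Let $q\in\Q$. A real $u$ is a {\em $q$-solution} if the following hold for every $n\in\omega$, where $j=(q,n)$.
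\begin{description}
\item (i) For each $\gamma<\zeta$ there is exactly one $m$ with $u\cap A(\gamma,j,m)=\emptyset$. We denote it by $h^u_n(\gamma)$.
\item (ii) If $\gamma<\delta<\zeta$ and $h^u_n(\gamma)=h^u_n(\delta)$, then $\chi_j(\gamma,\delta)=u(n)$.
\end{description}
\end{definition}

So a solution vouches for each of its own digits, by splitting $\zeta$ into countably many sets that are homogeneous in that colour.

\begin{lemma}\label{unique}
If $G$ is low, then $L_\zeta[G]$ contains at most one $q$-solution.
\end{lemma}

\pf Let $u,v\in L_\zeta[G]$ be $q$-solutions. Definition \ref{solution} is $\Pi_2$ over $L_\zeta[G]$, so $u$ and $v$ satisfy it with $\Sigma$ in place of $\zeta$. Fix $n$. By $\Sigma_1$-elementarity, the pair of integers $(h^u_n(\zeta),h^v_n(\zeta))$ equals $(h^u_n(\gamma),h^v_n(\gamma))$ for some $\gamma<\zeta$. Then $u(n)=\chi_{(q,n)}(\gamma,\zeta)=v(n)$. \qd{}

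We regard a function $U:J\to2$ as a real. Its $q$'th column is $u_q$, where $u_q(n)=U(q,n)$, and we put $U_b=\langle u_q\mid q\leq b\rangle$.

\begin{lemma}\label{exist}
There is a low $U\in L_{\Sigma^+}$ such that each $u_q$ is a $q$-solution, and $u_q\notin L_\zeta[U_b]$ whenever $b<q$.
\end{lemma}

\pf A {\em condition} is a pair $(s,h)$ of finite partial functions, $s$ from $J$ to $2$ and $h$ from $\Sigma\times J$ to $\omega$, such that whenever $h(\delta,j)=m$ and $j=(q,n)$:
\begin{description}
\item (P1) $j\in\dom s$;
\item (P2) if $s(q,l)=1$, then $l\notin A(\delta,j,m)$;
\item (P3) if $\gamma<\delta$ and $h(\gamma,j)=m$, then $\chi_j(\gamma,\delta)=s(j)$.
\end{description}
Conditions are ordered by extension in both coordinates. For $\delta\leq\Sigma$ let $\PP_\delta$ consist of the conditions with $\dom h\subseteq\delta\times J$. For $\delta<\Sigma$ we have $\PP_\delta\in M_\delta$.

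\medskip
(1) {\em Any condition $(s,h)$ can be extended in each of the following ways.
\begin{description}
\item (a) Any $j\notin\dom s$ can be given the value $0$.
\item (b) If $j\in\dom s$ and $(\gamma,j)\notin\dom h$, then infinitely many values are available for $(\gamma,j)$.
\item (c) For any $q$, some $(q,l)\notin\dom s$ can be given the value $1$. If $h(\gamma,j)$ is defined and differs from $m$, we may take $l\in A(\gamma,j,m)$.
\end{description}}

Part (a) is clear. For (b), the genericity of $g_\gamma$ gives infinitely many $m$ such that $A(\gamma,j,m)$ misses the finite set $\{l\mid\exists q\ s(q,l)=1\}$. Any such $m$ outside the range of $h$ will serve. For (c), the genericity of the $g_\delta$ and induction on the largest level involved show that the sets $A(\delta,j,m)$ form an independent family. In particular, each has infinitely many elements outside any finite union of the others. \qd{(1)}

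(2) {\em If $\delta<\Sigma$ and $D\in M_\delta$ is a predense subset of $\PP_\delta$, then $D$ is predense in $\PP_\Sigma$.}

Conditions are finite and the $M_\delta$ increase. So by induction it is enough to show that $D$ is predense in $\PP_{\delta+1}$. Let $p=(s,h)\in\PP_{\delta+1}$. Let $r_0$ be a finite part of $g_\delta$ containing all the values needed to verify (P2) and (P3) for $p$ at level $\delta$. Let $r\supseteq r_0$ be any finite partial function from $\dom g_\delta$ to $2$.

Using (1)(a) and (1)(b), extend $(s,h\restriction(\delta\times J))$ to $(s_1,h_1)\in\PP_\delta$ so that:
\begin{itemize}
\item $(q,l)\in\dom s_1$ whenever some $((q,n),m,l)$ is in $\dom r$, and all new values of $s_1$ are $0$;
\item $(\gamma,j)\in\dom h_1$ whenever $(\gamma,j)\in\dom r$ and $(\delta,j)\in\dom h$, and each new value $h_1(\gamma,j)$ differs from $h(\delta,j)$.
\end{itemize}
Let $p_2=(s_2,h_2)\in\PP_\delta$ extend both $(s_1,h_1)$ and a member of $D$. The coordinatewise union $p\cup p_2$ is a condition provided that, whenever $h(\delta,j)=m$ and $j=(q,n)$,
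$$g_\delta(j,m,l)=0\ \text{ if }s_2(q,l)=1,\qquad g_\delta(\gamma,j)=s(j)\ \text{ if }h_2(\gamma,j)=m.$$
These are finitely many demands, on distinct arguments of $g_\delta$. By the choice of $(s_1,h_1)$, each of them either comes from $p$, and so is met by $r_0$, or concerns an argument outside $\dom r$. Hence some finite $r'\supseteq r$ meets them all.

The set of $r'$ which meet the demands for some such $p_2$ thus belongs to $M_\delta$ and is dense below $r_0$. So one of them is contained in $g_\delta$, and $p$ is compatible with a member of $D$. \qd{(2)}

Call a filter in $\PP_\Sigma$ {\em full} if it meets every set $D$ as in (2). There are countably many such sets, so every condition lies in a full filter. The restriction of a full filter to $\PP_\delta$ is generic over $M_\delta$. By (1), the union of a full filter is a pair $(U,H)$ of total functions; we call $U$ a {\em full real}.

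By (P2) and (1)(c), for $j=(q,n)$ the value $H(\gamma,j)$ is the only $m$ with $u_q\cap A(\gamma,j,m)=\emptyset$. This has two consequences. First, by (P3), each column $u_q$ of a full real is a $q$-solution. Second, for each $p\in\PP_\zeta$ there is a code $c_p\in L_\zeta$ which a full real satisfies just when $p$ belongs to its filter.

Now call a code in $L_\Sigma$ {\em large} if some full real satisfies it. Clearly (L1) and (L2) hold. The relation ``$p\in\PP_\delta$ forces the generic real to satisfy $c$'' is defined by recursion on codes in the admissible set $M_\delta$, and is $\Delta_1$ there. The dense sets needed for its truth lemma belong to $M_\delta$. So $c$ is large if and only if there is $\delta$ with $c\in M_\delta$ such that some $p\in\PP_\delta$ forces $c$. This is $\Sigma_1$ over $L_\Sigma$ without parameters, and we have a notion of largeness.

\medskip
(3) {\em Every full real is $(\zeta,2)$-generic.}

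Let $W$ be a set of codes which is $\Sigma_2$ over $L_\zeta$. Then $W\in M_\zeta$. So a full filter contains some $p\in\PP_\zeta$ which either forces a member of $W$, or has no extension in $\PP_\zeta$ that does. In the first case its real satisfies a member of $W$. In the second case its real satisfies the large code $c_p$, and no full real satisfies $c_p\wedge d$ for any $d\in W$. \qd{(3)}

(4) {\em If $U$ is full and $b<q$, then $u_q\notin L_\zeta[U_b]$.}

Fix $\gamma<\zeta$. The requirements (P1)--(P3) never relate different columns. So $\PP_\zeta$ is the product of its part on the columns $\leq b$ and its part on the other columns. Given a condition, use (1) to choose $l$ such that $(q,l)$ can be given either value. Extend the first part to decide the code $\fml{l\in F_\gamma(U_b)}$, whose atoms all lie in columns $\leq b$. Then give $(q,l)$ the opposite value. Thus the conditions ensuring $u_q\neq F_\gamma(U_b)$ in this way form a dense set, which belongs to $M_\zeta$. \qd{(4)}

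Let $c\in L_{\zeta^+}$ be a code saying that $U$ is $(\zeta,2)$-generic, that each $u_q$ is a $q$-solution, and that $u_q\notin L_\zeta[U_b]$ for all $b<q$. Every full real satisfies $c$, so $c$ is large. As $L_\Sigma$ is countable in $L_{\Sigma^+}$, some $(\Sigma,1)$-generic $U\in[c]$ lies in $L_{\Sigma^+}$. It is low by Lemma \ref{reflect}. \qd{(Lemma \ref{exist})}

\noindent{\bf Proof of Theorem \ref{mub}.} Take $U$ from Lemma \ref{exist}. Let $\omega_1^\xi>\Sigma$; in particular $\xi$ is irrational. Let $\leq$ be either $\leq_\infty$ or $\leq^\infty$, and suppose that $U_b\leq G$ for all $b<\xi$. We shall find a low real $Y$ such that
\begin{equation}\label{goal}
Y\leq G,\qquad G\notin L_\zeta[Y],\qquad U_b\leq_TY\ \text{ for all }b<\xi.
\end{equation}
Since $\zeta^Y=\zeta$, this gives $G\not\leq^\infty Y$. So $Y$ is an upper bound strictly below $G$, and $G$ is not minimal.

Suppose first that $G$ is not low. Then $U\leq_\infty G$ by (\ref{high}). All reals in $L_\zeta[U]$ are low, so $G$ is not among them, and $Y=U$ satisfies (\ref{goal}).

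Now suppose that $G$ is low. Let $N$ be the set of reals $\leq G$. By Fact \ref{lzs}(ii), $N$ is a definable subset of $L_\zeta[G]$. Let $B$ be the set of $b\in\Q$ for which $N$ contains a sequence $V=\langle v_q\mid q\leq b\rangle$ such that
\begin{description}
\item (i) $v_q$ is a $q$-solution for every $q\leq b$, and
\item (ii) $v_b\notin L_\zeta[\langle v_q\mid q\leq a\rangle]$ for every rational $a<b$.
\end{description}
Every rational $b<\xi$ belongs to $B$, as $U_b$ shows. On the other hand $B$ is definable over $L_\zeta[G]$, so $B\in L_\Sigma[G]$, and $\omega_1^B<\Sigma$ by (\ref{acc}). Hence $B$ is not the set of rationals below $\xi$, and it must contain some $b>\xi$.

Let $V$ witness that $b\in B$. Choose a rational $a$ with $\xi<a<b$, and put $Y=\langle v_q\mid q\leq a\rangle$. Then $Y\leq G$, and $Y$ is low. For $q<\xi$, both $u_q$ and $v_q$ are $q$-solutions in $L_\zeta[G]$, so they are equal by Lemma \ref{unique}. Thus $Y$ computes $U_{b'}$ for every $b'<\xi$. Finally $v_b\in L_\zeta[G]\setminus L_\zeta[Y]$ by (ii), so $G\notin L_\zeta[Y]$. This establishes (\ref{goal}). \qd{(Theorem \ref{mub})}

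Both proofs relativize to an arbitrary real $z$, on replacing $L$ by $L[z]$. In particular, above every infinite time degree there is a countable chain with no minimal upper bound.

One part of the analogy with \cite{Sa76} is not settled here. Sacks showed that the equation $\omega_1^x=\alpha$ always has a solution of minimal hyperdegree among its solutions. We do not know whether, for each $\lambda$ occurring in Theorem \ref{range}, there is $x$ with $\lambda^x=\lambda$ such that $\lambda^y<\lambda$ for every $y<_\infty x$.

\begin{thebibliography}{99}

\bibitem{Bar} J. Barwise, {\em Admissible Sets and Structures}, Springer, 1975.

\bibitem{Ga} F. Galvin, {\em Chain conditions and products}, Fund. Math. {\bf 108} (1980), 33--48.

\bibitem{HL} J. D. Hamkins and A. Lewis, {\em Infinite time Turing machines}, J. Symbolic Logic {\bf 65} (2000), 567--604.

\bibitem{HW} J. D. Hamkins and P. D. Welch, {\em $P^f\neq NP^f$ for almost all $f$}, Math. Logic Quart. {\bf 49} (2003), 536--540.

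\bibitem{J} R. B. Jensen, {\em Definable sets of minimal degree}, in: Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, 122--128.

\bibitem{JJ} R. B. Jensen and H. Johnsbr{\aa}ten, {\em A new construction of a non-constructible $\Delta^1_3$ subset of $\omega$}, Fund. Math. {\bf 81} (1974), 279--290.

\bibitem{JK} R. B. Jensen and C. Karp, {\em Primitive recursive set functions}, in: Axiomatic Set Theory, Proc. Sympos. Pure Math. XIII, Part I, Amer. Math. Soc., 1971, 143--176.

\bibitem{JS} R. B. Jensen and R. M. Solovay, {\em Some applications of almost disjoint sets}, in: Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, 84--104.

\bibitem{Lu} R. S. Lubarsky, {\em Lattices of c-degrees}, Ann. Pure Appl. Logic {\bf 36} (1987), 115--118.

\bibitem{Ma} A. R. D. Mathias, {\em Provident sets and rudimentary set forcing}, Fund. Math. {\bf 230} (2015), 99--148.

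\bibitem{Ro} J. Roitman, {\em Adding a random or a Cohen real: topological consequences and the effect on Martin's axiom}, Fund. Math. {\bf 103} (1979), 47--60.

\bibitem{Sa76} G. E. Sacks, {\em Countable admissible ordinals and hyperdegrees}, Advances in Math. (1976), 213--262.

\bibitem{Sa90} G. E. Sacks, {\em Higher Recursion Theory}, Springer, 1990.

\bibitem{S} R. Schindler, {\em $P\neq NP$ for infinite time Turing machines}, Monatsh. Math. {\bf 139} (2003), 335--340.

\bibitem{W0} P. D. Welch, {\em Minimality arguments for infinite time Turing degrees}, in: Sets and Proofs, London Math. Soc. Lecture Note Ser. 258, Cambridge University Press, 1999, 425--436.

\bibitem{W1} P. D. Welch, {\em The length of infinite time Turing machine computations}, Bull. London Math. Soc. {\bf 32} (2000), 129--136.

\bibitem{W2} P. D. Welch, {\em Eventually infinite time Turing machine degrees: infinite time decidable reals}, J. Symbolic Logic {\bf 65} (2000), 1193--1203.

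\bibitem{W3} P. D. Welch, {\em Discrete transfinite computation}, arXiv:1409.5052, 2014.

\end{thebibliography}

\end{document}
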